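\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{Born's Rule on Cauchy Surfaces\\ Without Propagation Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\NNN}{\mathbb{N}}
\newcommand{\MMM}{\mathbb{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\range}{Ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcounter{remarks}

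\begin{document}
\maketitle

\begin{abstract}
Lill and Tumulka proved that detection probabilities on piecewise flat surfaces approaching a Cauchy surface $\Sigma$ converge to the $|\Psi_\Sigma|^2$ distribution. They assumed interaction locality and propagation locality, the second of which forbids all particle creation from the vacuum. We determine what happens without it. First, the Born rule on $\Sigma$ holds for all states if and only if it holds for the vacuum. This comes with an explicit error bound, applies to arbitrary approximating Cauchy surfaces, and needs only a condition implied by either locality assumption, so it contains the Lill--Tumulka theorem. Second, under interaction locality alone, every subsequential limit of the detection probabilities is the Born distribution of a coherently displaced state, together with an independent finite Poisson set of dark counts. Third, every displacement and every such Poisson set occurs. We also show that propagation locality is redundant if the evolution is covariant under one spacelike translation.
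\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The {\bf curved Born rule} says that detectors placed along a Cauchy surface $\Sigma$ in Minkowski space-time $\MMM$ find a particle configuration with distribution $|\Psi_\Sigma|^2$. It was derived from measurement rules on hyperplanes by Lienert and Tumulka \cite{LiT} and, for another model of detection, by Lill and Tumulka \cite{LT}. Both derivations assume that spacelike separated regions do not interact ({\bf interaction locality}, IL) and that the support of a wave function grows at most at the speed of light ({\bf propagation locality}, PL).

The second assumption is more restrictive than it sounds. Applied to a wave function supported in the empty set, it says that the vacuum stays the vacuum. It therefore excludes emission by a classical source and pair creation in an external field, although neither involves anything faster than light. One would like to derive the curved Born rule from (IL) alone. We show that this is not possible in general, give a necessary and sufficient condition for the rule to hold, and classify all the ways in which it can fail.

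The rest of Section~\ref{sec:intro} states the results. Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:splice}, we splice Cauchy surfaces together and draw consequences of (IL). The three theorems are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2}, and \ref{sec:proof3}.

\subsection{Hypersurface Evolution}

We work in the framework of \cite{LiT,LT}. A {\bf hypersurface evolution} assigns to each Cauchy surface $\Sigma$ a Hilbert space $\sH_\Sigma$ and a projection-valued measure (PVM) $P_\Sigma$ on the set of finite subsets of $\Sigma$. To each pair of surfaces it assigns a unitary $U_\Sigma^{\Sigma'}:\sH_\Sigma\to\sH_{\Sigma'}$. The curved Born distribution of $\Psi\in\sH_\Sigma$ is $\|P_\Sigma(\cdot)\Psi\|^2$. The {\bf vacuum} $\Omega_\Sigma$ is the unit vector, unique up to a phase, with no particles on $\Sigma$.

We fix a Lorentz frame and identify every Cauchy surface with $\RRR^3$ by projecting along the time axis. All configurations then lie in $\Gamma:=\{q\subset\RRR^3:\#q<\infty\}$. All subsets of $\RRR^3$ are understood to be Borel, and we write
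\be
\emptyset A:=\{q:q\cap A=\emptyset\},\qquad \exists A:=\Gamma\setminus\emptyset A,\qquad \forall A:=\emptyset(A^c).
\ee
A Cauchy surface is the graph of a function $\RRR^3\to\RRR$. By $\Sigma_n\to\Sigma$ we mean pointwise convergence of these functions.

\subsection{Previous Results}

The main theorem of Lill and Tumulka \cite[Theorem~1]{LT} is the convergence statement \eqref{Born} below, under the assumptions that (PL) holds and that the $\Sigma_n$ are piecewise flat and converge increasingly and uniformly. The theorem of \cite{LiT} uses detectors on horizontal pieces instead and also assumes (PL). Both proofs compare a detector region with a slightly larger and a slightly smaller one, and we borrow this idea in Section~\ref{sec:proof1}. Without (PL), the operator inequalities on which that comparison rests are false.

For a single particle, localization observables on curved surfaces with a causality property analogous to (PL) are constructed in \cite{DM,CDM}. A collapse rule on curved surfaces is postulated and analyzed in \cite{Fed}. We know of no derivation of the curved Born rule in this framework that allows creation from the vacuum.

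Our second theorem has relatives in the theory of continuous tensor products. Araki and Woods \cite{AW} showed that factorizable vectors are coherent states. Bhat \cite{Bhat} classified the positive contractive local cocycles of CCR flows, and Liebscher \cite{Lie} connected factorizing projections with random closed sets. We construct creation operators by a variant of the toy Fock space approximation \cite{AP}, and the passage from independence to the Poisson law is classical \cite{Kin}. These works supply ideas, but we do not use their theorems: we assume neither a Fock representation nor stationarity, and the factorization of the limit has to be derived from (IL).

\subsection{Detection Process}

An {\bf admissible partition} $\sP=(A_1,\ldots,A_r)$ consists of disjoint bounded sets whose boundaries are null sets. A detector in $A_\ell$ reports $L_\ell=1$ if it finds a particle and $L_\ell=0$ otherwise. The configurations compatible with $L\in\{0,1\}^r$ form the set
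\be
M_\sP(L):=\bigcap_{\ell:L_\ell=0}\emptyset A_\ell\;\cap\bigcap_{\ell:L_\ell=1}\exists A_\ell .
\ee
Fix the surface $\Sigma$ of interest. For any Cauchy surface $\Sigma'$ and any unit vector $\Psi\in\sH_\Sigma$, put
\be
D_{\Sigma'}(L):=U_{\Sigma'}^\Sigma\,P_{\Sigma'}(M_\sP(L))\,U_\Sigma^{\Sigma'},\qquad
\Prob^\Psi_{\Sigma'}(L):=\|D_{\Sigma'}(L)\Psi\|^2 .
\ee

A Cauchy surface is {\bf triangular} if it is a locally finite union of spacelike tetrahedra. By \cite[Proposition~4]{LT}, if (IL) holds and the Born and collapse rules hold on spacelike hyperplanes, then detectors on the tetrahedra of a triangular surface $\Sigma'$, applied in any order or in parallel, give the outcome $L$ with probability $\Prob^\Psi_{\Sigma'}(L)$. That step does not use (PL). The detection probabilities on $\Sigma$ are defined as limits along triangular surfaces $\Sigma_n\to\Sigma$. The curved Born rule is thus the statement
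\be\label{Born}
\lim_{n\to\infty}\Prob^\Psi_{\Sigma_n}(L)=\bigl\|P_\Sigma(M_\sP(L))\Psi\bigr\|^2\qquad\text{for all }L\in\{0,1\}^r .
\ee
We study it for arbitrary Cauchy surfaces $\Sigma_n\to\Sigma$.

\subsection{Main Results}

Our first result needs only a condition that we call {\bf vacuum locality} (VL): if a region of a Cauchy surface is empty, then the probability that a detector in its domain of dependence clicks does not depend on the state elsewhere (Definition~\ref{def:VL}). Propagation locality demands that this probability be zero.

\begin{prop}\label{prop:VL}
Each of (IL) and (PL) implies (VL).
\end{prop}

Let $\delta(\Sigma')$ be the expected number of detectors on $\Sigma'$ that click when the state is the vacuum of $\Sigma$,
\be
\delta(\Sigma'):=\sum_{\ell=1}^r\bigl\|P_{\Sigma'}(\exists A_\ell)\,U_\Sigma^{\Sigma'}\Omega_\Sigma\bigr\|^2 .
\ee
We call $\Sigma'$ {\bf $\eps$-close to $\Sigma$ over $A$} if a point of $\Sigma$ and a point of $\Sigma'$ are spacelike separated whenever their projections to $\RRR^3$ are at least $\eps$ apart and one of the projections lies in $A$. Let $C_\eps$ be the open $\eps$-neighborhood of $\bigcup_\ell\partial A_\ell$.

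\begin{theorem}\label{thm:1}
Assume (VL), and let $\sP$ be an admissible partition.
\begin{enumerate}
\item[(a)] If $\Sigma'$ is $\eps$-close to $\Sigma$ over $\bigcup_\ell A_\ell$, then for all $L$ and all unit vectors $\Psi$,
\be\label{bound}
\bigl|\Prob^\Psi_{\Sigma'}(L)-\Prob^\Psi_\Sigma(L)\bigr|
\le\bigl\|(D_{\Sigma'}(L)-D_\Sigma(L))\Psi\bigr\|
\le\sqrt{\delta(\Sigma')}+\bigl\|P_\Sigma(\exists C_\eps)\Psi\bigr\| .
\ee
\item[(b)] For any Cauchy surfaces $\Sigma_n\to\Sigma$, the following are equivalent:
\begin{enumerate}
\item[(1)] $\delta(\Sigma_n)\to0$, that is, \eqref{Born} holds for $\Psi=\Omega_\Sigma$;
\item[(2)] \eqref{Born} holds for every unit vector $\Psi$;
\item[(3)] $D_{\Sigma_n}(L)\to P_\Sigma(M_\sP(L))$ strongly for every $L$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Under (PL) we have $\delta=0$, so this contains Theorem~1 and Corollary~2 of \cite{LT}.

Next we drop the condition on the vacuum as well. Two things can then happen. One is a {\bf coherent displacement} $W$ of the state. On a bosonic Fock space, this is a Weyl operator $W(h)=\exp(a^*(h)-a(h))$ with $h$ a one-particle wave function. The general definition is given in Section~\ref{sec:displacement}.

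The other is the appearance of dark counts. By a {\bf dark count intensity} we mean a Borel measure $\nu$ on $\RRR^3$ with $\nu(S^c)<\infty$, where $S:=\{x:\nu(\{x\})=\infty\}$ is a finite set. Its {\bf Poisson set} $Z$ consists of $S$ and the points of a Poisson process with intensity $\nu|_{S^c}$. Thus $Z$ is almost surely finite, and $\Prob(Z\cap A=\emptyset)=e^{-\nu(A)}$.

\begin{theorem}\label{thm:2}
Assume only (IL). For any Cauchy surfaces $\Sigma_n\to\Sigma$, there are a subsequence $(n_j)$, a coherent displacement $W$ of $\sH_\Sigma$, and a dark count intensity $\nu$ with the following property. For every unit vector $\Psi\in\sH_\Sigma$, every admissible partition with $\nu(\partial A_\ell)=0$ for all $\ell$, and every $L$,
\be\label{limit}
\lim_{j\to\infty}\Prob^\Psi_{\Sigma_{n_j}}(L)=\Prob\bigl(q\cup Z\in M_\sP(L)\bigr),
\ee
where $q$ has the Born distribution $\|P_\Sigma(\cdot)W^*\Psi\|^2$ and $Z$ is an independent Poisson set of intensity $\nu$.
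\end{theorem}

The subsequence, $W$, and $\nu$ do not depend on the state or on the detectors. No continuity of the evolution is assumed. The conclusion cannot be narrowed:

\begin{theorem}\label{thm:3}
Let $\Sigma_n\to\Sigma$ be Cauchy surfaces, for example triangular ones, with $\Sigma_{n+1}$ strictly above $\Sigma_n$ everywhere. For every $h\in L^2(\RRR^3)$ and every dark count intensity $\nu$, there is a hypersurface evolution on the bosonic Fock space over $L^2(\RRR^3)$ that satisfies (IL) and for which \eqref{limit} holds along the whole sequence, with $W=W(h)$ and this $\nu$.
\end{theorem}

We note two consequences. The first, proved in Section~\ref{sec:proof1}, removes (PL) from the derivation in \cite{LT} for all Poincar\'e covariant evolutions. The second is proved in Section~\ref{sec:proof2}.

\begin{cor}\label{cor:cov}
If a hypersurface evolution satisfies (IL) and is covariant under one spacelike translation, then it satisfies (PL). Hence \eqref{Born} holds for all $\Sigma_n\to\Sigma$, all states, and all admissible partitions.
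\end{cor}

\begin{cor}\label{cor:one}
Assume (IL) and $\Sigma_n\to\Sigma$. If one state with bounded particle number satisfies \eqref{Born} for all admissible partitions, then every state does.
\end{cor}

\paragraph{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\value{remarks}}
\item {\it Sharpness of the bound.} For $r=1$ and $\Psi=\Omega_\Sigma$, the second inequality in \eqref{bound} is an equality, whatever the evolution.
\item {\it Models without (PL).} Condition (1) holds if $|\langle\Omega_{\Sigma_n}|U_\Sigma^{\Sigma_n}\Omega_\Sigma\rangle|\to1$. Remark~\ref{rem:source} verifies this for bosons emitted by a classical source.
\item {\it Scope.} As in \cite{LiT,LT}, configurations are finite and detectors are described by projections. We do not address the restriction to positive energies. The proofs work in any space dimension.
\setcounter{remarks}{\value{enumi}}
\end{enumerate}

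\section{Definitions}
\label{sec:def}

\subsection{Geometric Notions}

A Cauchy surface is a set that every inextendible causal curve meets exactly once. We call $g:\RRR^3\to\RRR$ a {\bf Cauchy function} if its graph is a Cauchy surface, and we often use $g$ as a label for the graph. The functions of $\Sigma$ and $\Sigma_n$ are $f$ and $f_n$. From now on, $x$ and $y$ denote points of $\RRR^3$.

Every Cauchy function is {\bf short}, meaning that $|g(x)-g(y)|<|x-y|$ for $x\ne y$. In particular, pointwise convergence $f_n\to f$ is uniform on bounded sets. Conversely,
\be\label{short}
\text{if $u$ is short, $f$ is Cauchy, and $u-f$ is bounded, then $u$ is Cauchy.}
\ee
Indeed, an inextendible causal curve meets the graphs of $f\pm c$ for every $c$. So it meets the graph of $u$ by the intermediate value theorem, and only once because $u$ is short.

For Cauchy functions $f,g$, we write
\be
(g,B)\prec(f,A)\quad\text{if}\quad|g(x)-f(y)|<|x-y|\ \text{ for all }x\in B,\ y\notin A .
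\ee
This says that the part of $g$ over $B$ lies in the domain of dependence of the part of $f$ over $A$. It implies $B\subseteq A$. We also put
\be
A^{+\eps}:=\{x:\dist(x,A)<\eps\},\qquad A^{-\eps}:=\{x:\dist(x,A^c)\ge\eps\}.
\ee
If $g$ is $\eps$-close to $f$ over $A$, then
\be\label{close}
(g,A)\prec(f,A^{+\eps})\quad\text{and}\quad(f,A^{-\eps})\prec(g,A).
\ee

Null sets are those of the Lebesgue measure $|\cdot|$ on $\RRR^3$. Since Cauchy functions are Lipschitz, this notion does not depend on the frame.\footnote{In \cite{LT}, null sets are defined through the invariant volume, and in the proof of the main theorem they are identified with Lebesgue null sets. The two notions differ if the tangent plane is lightlike on a set of positive Lebesgue measure. Our reading gives the weaker form of axiom (i) below. The only property of the boundaries used for Theorem~\ref{thm:1} is $P_\Sigma(\exists\,\partial A_\ell)=0$, which holds in either reading.}

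\subsection{Hypersurface Evolution}

\begin{definition}[{\cite[Definition~4]{LT}}]\label{def:HE}
A {\bf hypersurface evolution} consists of Hilbert spaces $\sH_g$, PVMs $P_g$ on $\Gamma$ acting on $\sH_g$, unitaries $U_g^{g'}:\sH_g\to\sH_{g'}$ with $U_{g'}^{g''}U_g^{g'}=U_g^{g''}$, and unitaries
\[
T_{g,A}:\sH_g\to\sH_{g,A}\otimes\sH_{g,A^c},\qquad\text{where }\sH_{g,A}:=\range P_g(\forall A),
\]
such that
\begin{enumerate}
\item[(i)] $P_g$ vanishes on null sets;
\item[(ii)] $P_g(\emptyset\RRR^3)$ has rank one;
\item[(iii)] $T_{g,A^c}$ is $T_{g,A}$ followed by the exchange of the two factors;
\item[(iv)] $T_{g,A}P_g(\forall B)T_{g,A}^{-1}=P_g(\forall(A\cap B))\otimes P_g(\forall(A^c\cap B))$.
\end{enumerate}
\end{definition}

The evolution is {\bf covariant} under the translation by $v\in\RRR^4$ if there are unitaries $\sH_\Sigma\to\sH_{\Sigma+v}$, for all $\Sigma$, that intertwine the operators $U$ and the correspondingly translated PVMs.

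We use the $U$'s to identify all $\sH_g$ with one space $\sH$. Write
\be
Q_g(A):=P_g(\emptyset A)
\ee
for the projection onto states with no particle in the part of $g$ over $A$. Abbreviate
\[
Q:=Q_f,\qquad Q_n:=Q_{f_n},\qquad\Omega:=\Omega_f,\qquad\omega(Y):=\langle\Omega|Y\Omega\rangle .
\]
Clearly $Q_g(A\cup B)=Q_g(A)Q_g(B)$. Because configurations are finite, $A_j\uparrow A$ and $A_j\downarrow A$ both imply that $Q_g(A_j)\to Q_g(A)$ strongly. Moreover,
\be\label{ac}
|A_j|\to0\quad\text{implies}\quad Q_g(A_j)\to I\text{ strongly}.
\ee
To see this, it suffices to consider subsequences with $\sum_j|A_j|<\infty$. For these, $\bigcup_{i\ge j}A_i$ decreases to a null set, and (i) applies.

Let $\cA_g(A)$ be the algebra of all bounded operators $T_{g,A}^{-1}(Y\otimes I)T_{g,A}$. By (iii), $\cA_g(A^c)$ is the algebra of the other tensor factor. By (iv), $Q_g(B)\in\cA_g(A)$ for $B\subseteq A$. By (ii) and (iv), $Q_g(A)$ has rank one on the first factor. Therefore
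\be\label{rankone}
Q(A)YQ(A)=\omega(Y)\,Q(A)\quad\text{and}\quad\|YQ(A)\|=\|Y\Omega\|\qquad\text{for }Y\in\cA_f(A).
\ee
The second identity follows from the first, applied to $Y^*Y$.

\subsection{Locality Properties}

\begin{definition}[{\cite[Definitions~5 and 6]{LT}}]
The evolution satisfies {\bf (PL)} if $Q_f(A)\le Q_g(B)$ for all $f,g,A,B$ with $(g,B)\prec(f,A)$.

It satisfies {\bf (IL)} if, whenever $g=g'$ on $A$,
\be\label{IL}
T_{g',A}\,U_g^{g'}\,T_{g,A}^{-1}=J\otimes V
\ee
with unitaries $J$ and $V$ such that $J$ intertwines $P_g(\forall B)$ and $P_{g'}(\forall B)$ for all $B\subseteq A$. The identifications $J$ must be compatible with composition and with restriction to subsets. Up to these identifications, $V$ must depend only on the restrictions of $g$ and $g'$ to $A^c$.
\end{definition}

We have stated (PL) in terms of empty regions. The form in \cite{LT} is obtained by passing to complements.

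\begin{definition}\label{def:VL}
The evolution satisfies {\bf (VL)} if, for all $f,g,A,B$ with $(g,B)\prec(f,A)$, there is a number $\gamma$ such that
\be\label{VL}
Q_f(A)\,Q_g(B)\,Q_f(A)=\gamma\,Q_f(A).
\ee
\end{definition}

Necessarily $\gamma=\|Q_g(B)\Omega_f\|^2$. Condition (PL) is exactly (VL) with $\gamma=1$ throughout.

\subsection{Coherent Displacements}
\label{sec:displacement}

Let $N(A)$ be the number of particles in the region $A$ of $\Sigma$, and let $\Pi_j(A)$ be the projection onto $N(A)=j$. Let $\sH^{(k)}:=\range\Pi_k(\RRR^3)$, and let $\sD$ be the linear span of these sectors. We write $\|\cdot\|_k$ for the norm of an operator restricted to $\sH^{(k)}$.

\begin{definition}\label{def:mode}
A {\bf Bose mode} on $\Sigma$ consists of a finite, absolutely continuous measure $m$ on $\RRR^3$ and operators $a^*(A)$ on $\sD$, finitely additive in $A$, such that
\begin{enumerate}
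\item[(B1)] $a^*(A)$ maps $\sH^{(k)}$ to $\sH^{(k+1)}$, and $\|a^*(A)\|_k^2\le(k+1)\,m(A)$;
\item[(B2)] $[a^*(A),a^*(B)]=0$ and $[a(A),a^*(B)]=m(A\cap B)$, where $a(A)$ is the adjoint of $a^*(A)$ on $\sD$;
\item[(B3)] for $O$ open, each $a^*(O)\Pi_j(O)$ extends to an element of $\cA_f(O)$.
\end{enumerate}
Put $W_A:=\exp(a^*(A)-a(A))$. The {\bf coherent displacement} of the mode is $W:=W_{\RRR^3}$.
\end{definition}

By (B1), exponential series in these operators converge absolutely on $\sD$. So $W_A$ is unitary by Nelson's analytic vector theorem \cite[Theorem~X.39]{RS}, and the usual power series computations with (B2) give, on $\sD$,
\be\label{Weyl}
W_A=e^{-m(A)/2}e^{a^*(A)}e^{-a(A)},\qquad W=W_AW_{A^c},\qquad Wa=\bigl(a-m(\RRR^3)\bigr)W .
\ee
Here $a:=a(\RRR^3)$ acts sector by sector. Remark~\ref{rem:Fock} shows that on a bosonic Fock space the coherent displacements are exactly the Weyl operators.

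\section{Splicing Cauchy Surfaces}
\label{sec:splice}

Condition (IL) speaks only of surfaces that overlap, and $\Sigma_n$ need not meet $\Sigma$. We therefore construct surfaces that agree with $\Sigma_n$ in one place and with $\Sigma$ in another.

\begin{lemma}\label{lem:splice}
Let $K$ be compact, $O$ bounded and open, and $(g,K)\prec(f,O)$. Then there is a Cauchy function $u$ with $u=g$ on $K$, $u=f$ on $O^c$, and $|u-f|\le|g-f|$.
\end{lemma}

\begin{proof}
We may assume $K\neq\emptyset$. By compactness, there is $\theta\in(0,1)$ with $|g(x)-f(y)|\le\theta|x-y|$ for all $x\in K$, $y\in\partial O$. Define
\begin{align*}
f^+(y)&:=\max\Bigl\{f(y),\ \max_{x\in K}\bigl(g(x)-\theta|x-y|\bigr)\Bigr\},\\
f^-(y)&:=\min\Bigl\{f(y),\ \min_{x\in K}\bigl(g(x)+\theta|x-y|\bigr)\Bigr\},
\end{align*}
and $w:=\max\{f^-,\min\{g,f^+\}\}$. The inner extrema are $\theta$-Lipschitz. Finite maxima and minima of short functions are short, so $w$ is short. On $K$ we have $f^-\le g\le f^+$, so $w=g$. On $\partial O$ we have $f^\pm=f$, so $w=f$. Since $f^-\le f\le f^+$, the value of $w$ always lies between those of $f$ and $g$.

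Put $u:=w$ on $O$ and $u:=f$ on $O^c$. A segment from $O$ to $O^c$ can be split at a point of $\partial O$, so $u$ is short. By \eqref{short} it is Cauchy.
\end{proof}

\begin{lemma}\label{lem:close}
Let $f_n\to f$.
\begin{enumerate}
\item[(a)] If $A$ is bounded and $\eps>0$, then $f_n$ is $\eps$-close to $f$ over $A$ for all large $n$.
\item[(b)] If $K$ is a compact subset of an open set $O$, then for all large $n$ there is a Cauchy function $u$ with $u=f_n$ on $K$, $u=f$ on $O^c$, and $|u-f|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pairs $(x,y)$ with $|x-y|=\eps$ and at least one point in $\overline A$ form a compact set. On it, $|f(x)-f(y)|$ has maximum less than $\eps$. So for large $n$, $|f(x)-f_n(y)|<\eps$ for all these pairs. If $|x-y|>\eps$ and one of the two points is in $A$, move the other one towards it until their distance is $\eps$. This changes $f(x)-f_n(y)$ by at most $|x-y|-\eps$. Hence $|f(x)-f_n(y)|<|x-y|$.

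(b) Choose $\eps$ with $K^{+\eps}\subseteq O$. Apply (a), \eqref{close}, and Lemma~\ref{lem:splice} to $K$ and $K^{+\eps}$. For large $n$, $|f_n-f|\le1$ on $K^{+\eps}$.
\end{proof}

Definition~\ref{def:HE} imposes no explicit relation between the algebras $\cA_f(A)$ of nested sets. We work with smaller algebras that are monotone by construction. Let $\cM(A)$ be the von Neumann algebra generated by
\be
\bigl\{Q_u(B):\ B\subseteq A,\ u\text{ Cauchy},\ u=f\text{ on }A^c\bigr\}.
\ee
It increases with $A$. It contains every $\Pi_j(A)$, because $N(A)$ is the limit of the number of occupied cells in finer and finer partitions of $A$.

\begin{lemma}\label{lem:alg}
Assume (IL).
\begin{enumerate}
\item[(a)] If $g=g'$ on $A$, then $Q_g(A)=Q_{g'}(A)$.
\item[(b)] $\cM(A)\subseteq\cA_f(A)$. In particular, \eqref{rankone} holds on $\cM(A)$.
\item[(c)] Let $A\cap B=\emptyset$. Then $Y\in\cM(A)$ and $Y'\in\cM(B)$ commute, and $\omega(YY')=\omega(Y)\omega(Y')$. The product $YY'$ is jointly weakly continuous on bounded subsets of $\cM(A)\times\cM(B)$.
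\item[(d)] If $f_n\to f$ and $K$ is a compact subset of the interior of $A$, then $Q_n(K)\in\cM(A)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{IL} and (iv), since $J$ intertwines the vacuum projections. If $u=f$ on $A^c$, then \eqref{IL} for the set $A^c$ and (iii) give $\cA_u(A)=\cA_f(A)$. This proves (b).

In (c), we have $\cM(B)\subseteq\cM(A^c)\subseteq\cA_f(A^c)$. So the two algebras act on different tensor factors, which gives commutativity and joint continuity. Also $\omega(YY')=\omega(Q(A)YQ(A)Y')=\omega(Y)\omega(Y')$ by \eqref{rankone}. Part (d) follows from (a) and Lemma~\ref{lem:close}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:VL}]
We have already noted that (PL) implies (VL). Assume (IL), let $(g,B)\prec(f,A)$, and let $K\subseteq B$ be compact. The causal future and past of a compact set meet a Cauchy surface in a compact set. So
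\[
K':=\{y:|g(x)-f(y)|\ge|x-y|\text{ for some }x\in K\}
\]
is a compact subset of $A$. For $O=(K')^{+\eps}$ we have $(g,K)\prec(f,O)$. By Lemmas~\ref{lem:splice} and \ref{lem:alg}, $Q_g(K)\in\cM(O)$ and
\[
Q(O)\,Q_g(K)\,Q(O)=\omega(Q_g(K))\,Q(O).
\]
Let $\eps\to0$ to replace $O$ by $K'$. Multiply on both sides by $Q(A)\le Q(K')$ to replace $K'$ by $A$. Finally, let $K$ increase to $B$ up to a null set. This gives \eqref{VL}.
\end{proof}

The next lemma is the source of all finiteness statements in Theorem~\ref{thm:2}.

\begin{lemma}\label{lem:sum}
Assume (IL). Let $O_1,O_2,\ldots$ be disjoint open sets and $B_k\subseteq O_k$. Let $u_k$ be Cauchy functions with $u_k=f$ on $O_k^c$ and $\sup_k\|u_k-f\|_\infty<\infty$. Then
\be
\sum_k\bigl(1-\omega(Q_{u_k}(B_k))\bigr)<\infty .
\ee
\end{lemma}

\begin{proof}
Put $u:=u_k$ on $O_k$ and $u:=f$ on $F:=(\bigcup_kO_k)^c$. On $O_k\cup F$ we have $u=u_k$. A segment joining two different sets $O_j,O_k$ contains a point of $F$ and can be split there. So $u$ is short, and it is Cauchy by \eqref{short}.

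By Lemma~\ref{lem:alg}(a), $Q_u(B_k)=Q_{u_k}(B_k)\in\cM(O_k)$. By Lemma~\ref{lem:alg}(c), the events $\exists B_k$ are independent under $\|P_u(\cdot)\Omega\|^2$. Only finitely many of them occur, since configurations are finite. The second Borel--Cantelli lemma gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}
\label{sec:proof1}

Let $g$ be the function of $\Sigma'$. Two kinds of error can occur: a detector on $\Sigma'$ may click although no particle is nearby on $\Sigma$, or it may miss a particle that is well inside its region. The vacuum controls both.

\begin{lemma}\label{lem:two}
Assume (VL). Let $g$ be $\eps$-close to $f$ over $A$, and put $\delta_A:=1-\omega(Q_g(A))$. Then
\be
\bigl\|(I-Q_g(A))\,Q(A^{+\eps})\bigr\|^2=\delta_A,\qquad
\bigl\|(I-Q(A^{-\eps}))\,Q_g(A)\bigr\|^2\le\delta_A .
\ee
\end{lemma}

\begin{proof}
The first statement is \eqref{VL} for the first relation in \eqref{close}. The second relation gives $Q_g(A)Q(A^{-\eps})Q_g(A)=\gamma\,Q_g(A)$, so the second squared norm is $1-\gamma$. Take the expectation in $\Omega$ and use $Q(A^{-\eps})\Omega=\Omega$:
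\[
\gamma(1-\delta_A)=\|Q(A^{-\eps})Q_g(A)\Omega\|^2\ge|\langle\Omega|Q_g(A)\Omega\rangle|^2=(1-\delta_A)^2 .
\]
So $1-\gamma\le\delta_A$ if $\delta_A<1$. The case $\delta_A=1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(a) Fix $L$, and define projections by
\[
(D^-_\ell,\,D'_\ell,\,D^+_\ell):=\begin{cases}
\bigl(Q(A_\ell^{+\eps}),\ Q_g(A_\ell),\ Q(A_\ell^{-\eps})\bigr)&\text{if }L_\ell=0,\\[1mm]
\bigl(I-Q(A_\ell^{-\eps}),\ I-Q_g(A_\ell),\ I-Q(A_\ell^{+\eps})\bigr)&\text{if }L_\ell=1.
\end{cases}
\]
In both cases, Lemma~\ref{lem:two} bounds $\|(I-D'_\ell)D^-_\ell\|^2$ and $\|(I-D^+_\ell)D'_\ell\|^2$ by $\delta_{A_\ell}$. Let $D^-,D',D^+$ be the products over $\ell$, so that $D'=D_{\Sigma'}(L)$. Commuting projections satisfy $I-\prod_\ell F_\ell\le\sum_\ell(I-F_\ell)$. With $\delta:=\delta(\Sigma')=\sum_\ell\delta_{A_\ell}$, it follows that
\be\label{twosided}
\|(I-D')D^-\|^2\le\delta,\qquad\|D'(I-D^+)\|^2=\|(I-D^+)D'\|^2\le\delta .
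\ee

Put $D:=D_\Sigma(L)$ and $\Phi:=Q(C_\eps)\Psi$. Since $A_\ell^{+\eps}\setminus A_\ell^{-\eps}\subseteq C_\eps$, we have $D^-\Phi=D\Phi=D^+\Phi$. Therefore
\[
(D'-D)\Phi=D'(I-D^+)\Phi-(I-D')D^-\Phi .
\]
The two terms are orthogonal, so \eqref{twosided} gives
\[
\|(D'-D)\Phi\|^2\le\delta\,\|(I-D)\Phi\|^2+\delta\,\|D\Phi\|^2\le\delta .
\]
Also $\|D'-D\|\le1$ and $\Psi-\Phi=P_\Sigma(\exists C_\eps)\Psi$. This proves the second inequality in \eqref{bound}. The first holds because the difference of the probabilities is $\langle\Psi|(D'-D)\Psi\rangle$.

(b) Clearly (3) implies (2), and (2) implies (1). By (a) and Lemma~\ref{lem:close}(a), the bound \eqref{bound} applies to $\Sigma_n$ for any fixed $\eps$ and all large $n$. As $\eps\to0$, the set $C_\eps$ decreases to $\bigcup_\ell\partial A_\ell$, so $P_\Sigma(\exists C_\eps)\Psi\to0$. Thus
\be\label{limsup}
\limsup_n\|(D_{\Sigma_n}(L)-D_\Sigma(L))\Psi\|\le\limsup_n\sqrt{\delta(\Sigma_n)}\,,
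\ee
and (1) implies (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
Since (IL) and (PL) do not refer to a frame, we may choose one in which the translation is by a spatial vector $v\in\RRR^3\setminus\{0\}$. Take $f=0$. The translation then acts by a unitary on $\sH=\sH_f$, and by (ii) it fixes $\Omega$ up to a phase.

Let $g$ be a Cauchy function and $K$ compact. For a large open ball $O$ we have $(g,K)\prec(0,O)$. Let $u$ be given by Lemma~\ref{lem:splice}. Replacing $v$ by a multiple, we may assume that the balls $O_k:=O+kv$ are disjoint. Apply Lemma~\ref{lem:sum} to $u_k:=u(\cdot-kv)$ and $B_k:=K+kv$. By covariance, every term of the convergent series equals $1-\omega(Q_g(K))$. So this number is zero.

As $K$ was arbitrary, $\Omega$ is the vacuum of every Cauchy surface. By Proposition~\ref{prop:VL}, (VL) holds, and now all its constants $\gamma$ equal $1$. This is (PL). Theorem~\ref{thm:1} applies with $\delta=0$.
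\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:proof2}

Throughout this section, (IL) holds and $f_n\to f$. Our aim is to show that, along a subsequence,
\be\label{goal}
Q_n(A)\to e^{-\nu(A)}\,W\,Q(A)\,W^*\quad\text{weakly}
\ee
for all bounded $A$ with $|\partial A|=\nu(\partial A)=0$. This suffices. The expectation of the right side in $\Psi$ is $\Prob((q\cup Z)\cap A=\emptyset)$, and \eqref{limit} follows by inclusion--exclusion over unions of the $A_\ell$.

We first find the limit law of the clicks in the vacuum state. We then show that a weak limit $R(A)$ of $Q_n(A)$ is determined by its action on states with no particle in $A$. Finally, we identify that action as the exponential of a creation operator.

\subsection{Clicks in the Vacuum}

Put $p_n(A):=1-\omega(Q_n(A))$. The closed subsets of $\RRR^3$ form a compact metrizable space in the Fell topology. In it, the sets that meet a given open set form an open family, and those that meet a given compact set form a closed family \cite{Mol}. Pass to a subsequence along which the configurations with laws $\|P_{f_n}(\cdot)\Omega\|^2$ converge in distribution to a random closed set $Z_0$. With $p(A):=\Prob(Z_0\cap A\ne\emptyset)$, the portmanteau theorem gives
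\be\label{port}
p(O)\le\liminf_np_n(O)\ \ (O\text{ open}),\qquad\limsup_np_n(K)\le p(K)\ \ (K\text{ compact}).
\ee

\begin{lemma}\label{lem:finite}
The number of points of $Z_0$ has finite expectation.
\end{lemma}

\begin{proof}
We first claim that
\be\label{summable}
\sum_kp(O_k)<\infty\quad\text{for any disjoint open sets }O_1,O_2,\ldots
\ee
Choose an open set $B_k$ with compact closure in $O_k$ and $p(B_k)>p(O_k)-2^{-k}$. By \eqref{port}, also $p_n(B_k)>p(O_k)-2^{-k}$ for large $n$. For one such $n$, depending on $k$, Lemma~\ref{lem:close}(b) provides a Cauchy function $u_k$ with $u_k=f_n$ on $B_k$, $u_k=f$ on $O_k^c$, and $|u_k-f|\le1$. Lemmas~\ref{lem:alg}(a) and \ref{lem:sum} now give \eqref{summable}.

For $O$ open, let $\Lambda(O)$ be the expectation of $\#(Z_0\cap O)$. By monotone convergence, $\Lambda(O)=\lim_s\sum_Cp(C\cap O)$, where $C$ runs through the half-open dyadic cubes of side $2^{-s}$. Each $C\cap O$ is an increasing union of compact sets. So if $\Lambda(O)=\infty$, then $O$ contains finitely many disjoint compact sets whose values of $p$ sum to at least $1$. We can enlarge them to disjoint open sets with compact closures in $O$.

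Suppose that $\Lambda(\RRR^3)=\infty$. By compactness, there is $x_*\in\RRR^3\cup\{\infty\}$ all of whose neighborhoods have infinite $\Lambda$. The same is true of its punctured neighborhoods, since a single point contributes at most $1$. Choose a finite family as above in a punctured neighborhood of $x_*$. Then choose another in a smaller punctured neighborhood that avoids the first family, and continue. The union of these families contradicts \eqref{summable}.
\end{proof}

\begin{lemma}\label{lem:lambda}
There is a dark count intensity $\lambda$ with $p(A)=1-e^{-\lambda(A)}$ for all $A$. If $A$ is bounded and $\lambda(\partial A)=0$, then $p_n(A)\to p(A)$.
\end{lemma}

\begin{proof}
For $K$ compact, let $K^\eta$ be its closed $\eta$-neighborhood. By \eqref{port}, all limit points of $p_n(K^\eta)$ lie in $[p(K),p(K^\eta)]$, and $p(K^\eta)\to p(K)$ as $\eta\to0$. If $K_1,K_2$ are disjoint compact sets, then Lemma~\ref{lem:alg}(c,d) gives, for small $\eta$ and large $n$,
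\[
1-p_n(K_1^\eta\cup K_2^\eta)=(1-p_n(K_1^\eta))\,(1-p_n(K_2^\eta)).
\]
Hence $1-p$ is multiplicative on disjoint compact sets. By Lemma~\ref{lem:finite}, $Z_0$ is a finite point process with finite mean measure $\Lambda$. Since $0\le p(A)-p(K)\le\Lambda(A\setminus K)$ for $K\subseteq A$, inner regularity extends the multiplicativity to Borel sets. So $\lambda:=-\log(1-p)$ is additive. It is continuous from below, hence a measure.

The set $S':=\{x:\Lambda(\{x\})\ge\frac12\}$ is finite. Its complement can be partitioned into countably many sets with $\Lambda\le\frac12$, and on each of them $\lambda\le2p\le2\Lambda$. Thus $\lambda$ is finite outside $S'$, and so it is a dark count intensity. The last statement follows from \eqref{port}, applied to the interior and the closure of $A$.
\end{proof}

Let $S$ be the finite set of infinite atoms of $\lambda$. Define two rings of sets by
\[
\sR:=\{A\text{ bounded}:|\partial A|=\lambda(\partial A)=0\},\qquad\sR_0:=\{A\in\sR:A\cap S=\emptyset\}.
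\]
Only countably many planes parallel to a coordinate plane have positive $\lambda$-measure. We can therefore shift the dyadic grid so that all its half-open cubes, of all sides $2^{-s}$, lie in $\sR$. We call them {\bf grid cubes}. Intersecting $A\in\sR$ with the cubes of side $2^{-s}$ gives the $s$-th {\bf grid partition} of $A$.

Passing to a further subsequence, we may assume that $Q_n(C)\Omega$ converges weakly for every grid cube $C$. This is the subsequence of Theorem~\ref{thm:2}.

\subsection{Weak Limits of the Projections}

Fix a free ultrafilter on $\NNN$. For bounded $A$, let $R(A)$ be the weak limit of $Q_n(A)$ along it. Then $0\le R(A)\le I$, and $R(A)$ decreases as $A$ grows. We will see at the end that the choice of ultrafilter does not matter.

\begin{lemma}\label{lem:R}
Let $A,B\in\sR$.
\begin{enumerate}
\item[(a)] $R(A)\in\cM(A)$, and $Q(A)R(A)Q(A)=e^{-\lambda(A)}Q(A)$.
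\item[(b)] If $A\cap B=\emptyset$, then $R(A\cup B)=R(A)R(B)$.
\item[(c)] $\|(I-Q(A))\,R(A)\,(I-Q(A))\|\le\lambda(A)$.
\item[(d)] If $A\notin\sR_0$, then $R(A)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_\eps$ be the closed $\eps$-neighborhood of $\partial A$. The projection $Q_n(A^{-\eps})-Q_n(A)$ is at most $I-Q_n(K_\eps)$, which lies in $\cM(K_{2\eps})$ for large $n$. Split a unit vector $\Psi$ into $Q(K_{2\eps})\Psi$ and the rest. Then \eqref{rankone} and \eqref{port} give
\be\label{inner}
\limsup_n\bigl\|(Q_n(A^{-\eps})-Q_n(A))\Psi\bigr\|\le\sqrt{p(K_\eps)}+\|(I-Q(K_{2\eps}))\Psi\| .
\ee
The right side tends to $0$ with $\eps$, because $A\in\sR$. In particular, $R(A^{-\eps})\to R(A)$ strongly.

The set $A^{-\eps}$ is compact and lies in the interior of $A$. So $R(A^{-\eps})\in\cM(A)$ by Lemma~\ref{lem:alg}(d), and therefore $R(A)\in\cM(A)$. The rest of (a) follows from \eqref{rankone} and Lemma~\ref{lem:lambda}.

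For (b), Lemma~\ref{lem:alg}(c,d) gives, along the ultrafilter,
\[
\langle Q_n(A^{-\eps})\Phi|Q_n(B^{-\eps})\Psi\rangle\to\langle R(A^{-\eps})\Phi|R(B^{-\eps})\Psi\rangle .
\]
By \eqref{inner}, the difference between the left side and $\langle\Phi|Q_n(A\cup B)\Psi\rangle$ vanishes as first $n\to\infty$ and then $\eps\to0$. The right side tends to $\langle\Phi|R(A)R(B)\Psi\rangle$.

For (c), let $\Psi$ be a unit vector with $Q(A)\Psi=0$. By \eqref{limsup} with $r=1$,
\[
\langle\Psi|R(A)\Psi\rangle\le\limsup_n\|Q_n(A)\Psi\|^2\le p(A)\le\lambda(A).
\]

In (d), some point of $S$ lies in the interior of $A$. For the small grid cubes $C$ containing that point, $R(A)\le R(C)$, so $Q(C)R(A)Q(C)=0$ by (a). As $C$ shrinks, $Q(C)\to I$ strongly.
\end{proof}

For $A\in\sR_0$, define
\be
X(A):=e^{\lambda(A)}R(A)Q(A)\in\cM(A).
\ee
By Lemma~\ref{lem:R}, $Q(A)X(A)=Q(A)$, and $X(A\cup B)=X(A)X(B)$ for disjoint sets.

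\begin{lemma}\label{lem:XX}
For $A\in\sR_0$, we have $R(A)=e^{-\lambda(A)}X(A)X(A)^*$.
\end{lemma}

\begin{proof}
Call the right side $R'(A)$, and put $G(A):=R(A)-R'(A)$. Omitting the argument $A$, we have $R'=e^\lambda RQR$. The operator $Y:=e^{\lambda/2}R^{1/2}Q$ satisfies $Y^*Y=Q$, so $YY^*\le I$. Hence $0\le R'=R^{1/2}YY^*R^{1/2}\le R$, and so $0\le G\le R$. Also $GQ=RQ-e^\lambda RQRQ=0$. Thus $G=(I-Q)G(I-Q)$, and Lemma~\ref{lem:R}(c) yields
\[
\|G(A)\Psi\|\le\lambda(A)\,\|(I-Q(A))\Psi\| .
\]

Now let $(A_i)$ be a grid partition of $A$. Then $G(A)=\prod_iR(A_i)-\prod_iR'(A_i)$. All factors are contractions, and factors of different cells commute. Telescoping gives
\[
\|G(A)\Psi\|\le\sum_i\|G(A_i)\Psi\|\le\lambda(A)\,\max_i\|(I-Q(A_i))\Psi\| .
\]
By \eqref{ac}, the right side tends to $0$ as the grid is refined.
\end{proof}

\subsection{Construction of the Displacement}

The following estimate uses the fact that $k$ particles occupy at most $k$ cells.

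\begin{lemma}\label{lem:cells}
Let $A_i$ be finitely many disjoint sets. Let $b_i$ be operators on $\sD$, bounded on each sector, such that $Q(A_i)b_i=0$ and $b_i$ commutes with $Q(A_j)$ for $j\ne i$. Then
\[
\Bigl\|\sum_ib_i-\sum_ib_iQ(A_i)\Bigr\|_k\le k\,\max_i\|b_i\|_k .
\]
\end{lemma}

\begin{proof}
Each $b_i(I-Q(A_i))$ commutes with all the $Q(A_j)$, including $j=i$. It therefore suffices to estimate the sum on each joint eigenspace of the $Q(A_j)$ in $\sH^{(k)}$. On such a space, at most $k$ terms are nonzero.
\end{proof}

\begin{lemma}\label{lem:mode}
There is a Bose mode such that, for all $A\in\sR_0$,
\be\label{XW}
X(A)=e^{m(A)/2}\,W_A\,Q(A)\quad\text{and}\quad[W_{A^c},Q(A)]=0 .
\ee
It is constructed from the vectors $X(C)\Omega$ alone, with $C$ running through the grid cubes in $\sR_0$.
\end{lemma}

\begin{proof}
{\it Step 1: The measure $m$.} For $A\in\sR_0$, let
\[
c(A):=\Pi_1(A)X(A)\in\cM(A),\qquad h_A:=c(A)\Omega,\qquad m(A):=\|h_A\|^2 .
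\]
The operator $c(A)$ puts one particle into $A$ if $A$ is empty, and gives zero otherwise. It commutes with all $\Pi_j(A^c)$, so it maps $\sH^{(k)}$ to $\sH^{(k+1)}$. By its definition and \eqref{rankone},
\be\label{c}
c(A)^2=0,\qquad c(A)^*c(A)=m(A)Q(A),\qquad c(A)c(A)^*\le m(A)(I-Q(A)).
\ee
For a finite partition $\pi=(A_i)$ of $A$ into sets of $\sR_0$, put
\[
b_\pi:=\sum_ic(A_i),\qquad|\pi|:=\max_im(A_i).
\]
Since $\Pi_1(A)=\sum_i\Pi_1(A_i)\prod_{j\ne i}Q(A_j)$ and $X$ is multiplicative,
\be\label{cb}
c(A)=b_\pi Q(A).
\ee
So $h_A$ is additive in $A$, and it is a one-particle vector supported in $A$. Since $R(A)^2\le R(A)$, we have $m(A)\le\|X(A)\Omega\|^2\le e^{\lambda(A)}\le e^{\lambda(S^c)}$.

Write $S^c$ as a disjoint union of grid cubes $C_j$. By the last bound, the orthogonal series $h:=\sum_jh_{C_j}$ converges. For $A\in\sR_0$,
\[
P_f(\forall A)h=\sum_jh_{A\cap C_j}=\sum_jP_f(\forall C_j)h_A=h_A .
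\]
Thus $m$ extends to the finite, absolutely continuous measure $m(A)=\|P_f(\forall A)h\|^2$. In particular, $|\pi|\to0$ along grid partitions.

\medskip
{\it Step 2: Creation operators.} Abbreviate $c_i:=c(A_i)$, $m_i:=m(A_i)$, and $Q_i:=Q(A_i)$. Note that $\sum_i(I-Q_i)\le N(A)$. For $\Psi\in\sD$, \eqref{c} and the Cauchy--Schwarz inequality give
\[
\|b_\pi^*\Psi\|^2\le\Bigl(\sum_i\sqrt{m_i}\,\|(I-Q_i)\Psi\|\Bigr)^2\le m(A)\,\langle\Psi|N(A)\Psi\rangle .
\]
Operators of different cells commute, so
\be\label{CCR}
0\le m(A)-[b_\pi^*,b_\pi]=\sum_i\bigl(m_i(I-Q_i)+c_ic_i^*\bigr)\le2|\pi|\,N(A).
\ee
Combining the two, we obtain
\be\label{bbound}
\|b_\pi\Psi\|^2\le m(A)\,\langle\Psi|(N(A)+1)\Psi\rangle .
\ee

Let $\pi'$ refine $\pi$, and write $b_{\pi'}=\sum_ib_i$, where $b_i$ collects the cells of $\pi'$ inside $A_i$. Then $Q_ib_i=0$, and $b_iQ_i=c_i$ by \eqref{cb}. Lemma~\ref{lem:cells} and \eqref{bbound} give
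\be\label{Cauchy}
\|b_{\pi'}-b_\pi\|_k\le k\sqrt{(k+1)\,|\pi|}\,.
\ee
Any two partitions have a common refinement. So $a^*(A):=\lim_{|\pi|\to0}b_\pi$ exists in each norm $\|\cdot\|_k$.

This limit is additive on $\sR_0$ and satisfies (B1) by \eqref{bbound}. The relations (B2) hold for disjoint sets by commutativity and for $A=B$ by \eqref{CCR}. By additivity they hold on all of $\sR_0$. Every Borel set can be approximated in $m$-measure by finite unions of grid cubes in $\sR_0$. So $a^*$ extends by continuity to all Borel sets, and additivity, (B1), and (B2) persist.

For $O$ open, choose finite unions of grid cubes increasing to $O\setminus S$, and partitions $\pi$ of them with $|\pi|\to0$. The operators $b_\pi\Pi_j(O)$ lie in $\cM(O)$ and are uniformly bounded by \eqref{bbound}. By \eqref{Cauchy} and (B1), they converge on $\sD$ to $a^*(O)\Pi_j(O)$. This proves (B3).

For $A\in\sR_0$, the set $A^c$ can be approximated in $m$-measure by sets of $\sR_0$ disjoint from $A$. So $a^*(A^c)$, and with it $W_{A^c}$, commutes with $Q(A)$.

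\medskip
{\it Step 3: The exponential.} Let $\Theta_\pi:=\prod_i(\Pi_0(A_i)+\Pi_1(A_i))$ be the projection onto configurations with at most one particle in each cell. Since $c_i^2=0$,
\[
\Theta_\pi X(A)=\prod_i(Q_i+c_i)=\prod_i(I+c_i)\;Q(A)=e^{b_\pi}Q(A).
\]
Along grid partitions, $\Theta_\pi\to I$ strongly, because a configuration is a finite set. Apply the identity to a vector of $\sH^{(k)}$ and take the limit in each sector. This gives $X(A)=e^{a^*(A)}Q(A)$ on $\sD$. Since $b_\pi^*Q(A)=0$, we have $a(A)Q(A)=0$. Now \eqref{Weyl} gives \eqref{XW}.

Finally, $m$ and $a^*$ are determined by the operators $c(C)$ of the grid cubes in $\sR_0$. By \eqref{rankone}, the element $c(C)=c(C)Q(C)$ of $\cM(C)$ is determined by $c(C)\Omega=\Pi_1(C)X(C)\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemmas~\ref{lem:XX} and \ref{lem:mode} and by \eqref{Weyl},
\[
R(A)=e^{m(A)-\lambda(A)}\,W\,Q(A)\,W^*\qquad\text{for }A\in\sR_0 .
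\]
Since $R(A)\le I$ and $Q(A)\ne0$, we have $m\le\lambda$ on $\sR_0$. The inequality extends to open subsets of $S^c$, which are disjoint unions of grid cubes, and then by regularity to all Borel sets. So $\nu:=\lambda-m$ is a dark count intensity. As $m$ is absolutely continuous, $\sR$ consists exactly of the bounded sets with $|\partial A|=\nu(\partial A)=0$. Together with Lemma~\ref{lem:R}(d), we obtain
\[
R(A)=e^{-\nu(A)}\,W\,Q(A)\,W^*\qquad\text{for all }A\in\sR .
\]

By the choice of the subsequence, the vectors $X(C)\Omega$ do not depend on the ultrafilter. By Lemma~\ref{lem:mode}, neither do $W$ and $\nu$. So $Q_n(A)$ has the same weak limit along every free ultrafilter, and hence it converges weakly. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $\Psi$ be the given state, with at most $k$ particles. Apply Theorem~\ref{thm:2} to an arbitrary subsequence. It suffices to show that $\nu=0$ and $W=I$.

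Any finitely many disjoint grid cubes are occupied by $q\cup Z$ with the Born probabilities of $\Psi$. So $q\cup Z$ has at most $k$ points almost surely, and $\nu$ has no atoms by \eqref{ac}. Then $\#Z$ is a bounded Poisson variable, so $\nu=0$.

Also, $W^*\Psi$ has at most $k$ particles. By \eqref{Weyl},
\[
\bigl(a-m(\RRR^3)\bigr)^{k+1}\Psi=W\,a^{k+1}\,W^*\Psi=0 .
\]
In the highest sector in which $\Psi$ is nonzero, the left side is $(-m(\RRR^3))^{k+1}$ times the component of $\Psi$. So $m=0$ and $W=I$.
\end{proof}

\paragraph{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\value{remarks}}
\item\label{rem:Fock} {\it Weyl operators.} A Bose mode is determined by the one-particle vector $h:=a^*(\RRR^3)\Omega$. Indeed, for an open dyadic cube $C$, (B3) shows that $a^*(C)$ commutes with the configuration outside $C$, so it adds a particle in $C$. By additivity and (B1), $a^*(C)\Omega=P_f(\forall C)h$. By (B3) and \eqref{rankone}, this vector determines $a^*(C)Q(C)$. By Lemma~\ref{lem:cells} and (B1), sums of these operators over small cubes converge to $a^*$ of any finite union of cubes, and this determines the mode. On a bosonic Fock space with its usual factorization, the creation operators of the functions $1_Ah$ form a Bose mode for every $h$. So there the coherent displacements are exactly the operators $W(h)$.
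\item {\it Pair creation.} Suppose that the evolution conserves the parity of the particle number. Then $R(A)$ commutes with $(-1)^{N(\RRR^3)}$, so $c(A)=0$ and $W=I$. Dark counts are then the only possible deviation from the Born rule.
\setcounter{remarks}{\value{enumi}}
\end{enumerate}

\section{Proof of Theorem~\ref{thm:3}}
\label{sec:proof3}

Let every $\sH_g$ be the bosonic Fock space over $L^2(\RRR^3)$, with its usual PVM and factorization. Suppose that to each Cauchy function $g$ we assign $\varphi_g\in L^2(\RRR^3)$ in such a way that
\be\label{localphi}
\varphi_g=\varphi_{g'}\quad\text{almost everywhere on }\{g=g'\}.
\ee
Then
\be\label{model}
U_g^{g'}:=W(\varphi_{g'})^*\,W(\varphi_g)
\ee
defines a hypersurface evolution. Since $W(\varphi)=W(1_A\varphi)\otimes W(1_{A^c}\varphi)$, it satisfies (IL) with $J=I$ and $V=W(1_{A^c}\varphi_{g'})^*\,W(1_{A^c}\varphi_g)$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
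We will take $\varphi_{f_n}=h+\xi_n$, where $\xi_n$ oscillates rapidly and $|\xi_n|^2$ approximates $\nu$. The point requiring care is that $\varphi_g$ must be square integrable even if $g$ meets infinitely many of the $f_n$.

Let $S$ be the set of infinite atoms of $\nu$. Let $\nu_n$ be the restriction of $\nu|_{S^c}+n\sum_{y\in S}\delta_y$ to the ball $\{|y|\le n\}$, where $\delta_y$ is the unit mass at $y$. Since $f_n<f_{n+1}$ everywhere, we can choose $\eps_n\in(0,1/n]$ with
\be\label{gap}
4\eps_n<|f_j(y)-f_n(y)|\qquad\text{for all }j\ne n\text{ and }|y|\le n .
\ee
Let $\chi_n$ be the uniform probability density on $\{|x|\le\eps_n\}$, and put
\[
\xi_n(x):=e^{ik_nx^1}\sqrt{(\nu_n*\chi_n)(x)}\,.
\]
By the Riemann--Lebesgue lemma, we can choose the $k_n$ so large that $\int_B\xi_n\to0$ for every box $B$ with rational corners. Define
\[
\varphi_g:=\sum_n1_{\{g=f_n\}}\,(h+\xi_n).
\]
The sets $\{g=f_n\}$ are disjoint, \eqref{localphi} holds, $\varphi_{f_n}=h+\xi_n$, and $\varphi_f=0$.

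We check that $\varphi_g\in L^2$. If $g=f_n$ somewhere within distance $\eps_n$ of $y$, then $|g(y)-f_n(y)|\le2\eps_n$. Hence
\[
\int_{\{g=f_n\}}|\xi_n|^2\le\nu_n(F_n),\qquad F_n:=\{y:|y|\le n,\ |g(y)-f_n(y)|\le2\eps_n\}.
\]
By \eqref{gap}, the $F_n$ are disjoint. In particular, only finitely many of them meet $S$, and so $\sum_n\nu_n(F_n)<\infty$. Thus \eqref{model} defines an evolution with (IL).

It remains to verify \eqref{goal}. Write $\varphi_n:=h+\xi_n$, so that $Q_n(A)=W(\varphi_n)Q(A)W(\varphi_n)^*$. The exponential vectors $e(\alpha):=e^{a^*(\alpha)}\Omega$ span a dense subspace, and
\be\label{matrix}
\langle e(\alpha)|Q_n(A)e(\beta)\rangle=\exp\Bigl(-\|1_A\varphi_n\|^2+\langle\alpha|1_A\varphi_n\rangle+\langle1_A\varphi_n|\beta\rangle+\langle\alpha|1_{A^c}\beta\rangle\Bigr).
\ee
Let $A$ be bounded with $\nu(\partial A)=0$. Then $\|1_A\xi_n\|^2\to\nu(A)$. If $\nu(A)=\infty$, it follows that \eqref{matrix} tends to $0$.

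If $\nu(A)<\infty$, then $\overline A$ is covered by finitely many closed rational boxes that avoid $S$. On these, $\xi_n$ is bounded in $L^2$, so it tends weakly to $0$ by the choice of $k_n$. Therefore $1_A\varphi_n\to1_Ah$ weakly, and $\|1_A\varphi_n\|^2\to\|1_Ah\|^2+\nu(A)$. So \eqref{matrix} converges to the matrix element of $e^{-\nu(A)}W(h)Q(A)W(h)^*$. This proves \eqref{goal}, and with it \eqref{limit}.
\end{proof}

\paragraph{Remarks.}
\begin{enumerate}
\setcounter{enumi}{\value{remarks}}
\item\label{rem:source} {\it Classical sources.} Let $\varphi\ne0$ be a smooth function of compact support on $\MMM$, and put $\varphi_g(x):=\varphi(g(x),x)$. Then \eqref{model} describes bosons at rest that are emitted and absorbed by a classical source. The vacuum is not preserved, so (PL) fails and the theorems of \cite{LiT,LT} do not apply. However,
\[
\delta(\Sigma_n)=\sum_\ell\Bigl(1-e^{-\|1_{A_\ell}(\varphi_{f_n}-\varphi_f)\|^2}\Bigr)\le\|\varphi_{f_n}-\varphi_f\|^2\to0,
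\]
and likewise the overlap of the two vacua tends to $1$ in modulus. By Theorem~\ref{thm:1}, the curved Born rule holds on every Cauchy surface.
\item {\it Timelike translations do not suffice in Corollary~\ref{cor:cov}.} Take $0\ne h\in L^2$ and $\varphi_g:=|\nabla g|\,h$. The gradients of two Lipschitz functions agree almost everywhere on the set where the functions agree, so \eqref{localphi} holds. The evolution is covariant under all time translations. Along zigzag surfaces of slope $\frac12$ that converge to $f=0$, we have $Q_n(A)=W(h/2)Q(A)W(h/2)^*$, so \eqref{Born} fails.
\item {\it Conditions on flat surfaces do not suffice.} Let $\Sigma$ meet every hyperplane in a null set, and take $\varphi_g:=1_{\{g=f\}}h$ with $h\ne0$. Between hyperplanes and triangular surfaces, this evolution agrees with the trivial one, $U=I$, which satisfies (IL) and (PL). Yet the Born rule on $\Sigma$ fails along every sequence of triangular surfaces. So condition (1) of Theorem~\ref{thm:1} cannot be read off from the evolution between piecewise flat surfaces.
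\end{enumerate}

\end{document}
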